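\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\qbin[2]{{\left[\begin{matrix} #1 \\ #2 \end{matrix} \right]}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Successive rank parity blocks]
{A short proof of the Seo--Yee theorem on successive rank parity blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\footnotetext[1]{AMS Classification Numbers: Primary, 05A17; Secondary, 11P81.}

\noindent{\footnotesize{\bf Abstract.}
Seo and Yee found the generating function for partitions whose $d$ successive ranks form $m$ parity blocks. Their proof uses poset partitions and the major index of lattice paths. We give a short proof that needs neither. It rests on one operation on two-rowed arrays: delete the last entry of the top row if it is zero, and otherwise lower that row by one and interchange the rows.}

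\section{Introduction}

F. Dyson \cite{dyson44} proposed the rank of a partition as a way to explain Ramanujan's congruences modulo $5$ and $7$, and A. O. L. Atkin \cite{atkin} extended it to a sequence of successive ranks. The oscillations of this sequence underlie the partition sieve of G. E. Andrews \cite{sieves} and D. M. Bressoud \cite{bressoud}, and they reappear as parity blocks in Andrews' theory of singular overpartitions \cite{singular}. S. Seo and A. J. Yee \cite{sy} counted partitions by the number of successive ranks and the number of parity blocks together. The purpose of this note is to prove their formula directly.

Let $\lambda$ be a partition with conjugate $\lambda'$ and Durfee square of side $d$. Its Frobenius symbol has $d$ columns, the $i$-th of which has $\lambda_i-i$ above $\lambda'_i-i$. The difference $\lambda_i-\lambda'_i$ is the $i$-th successive rank. A column is called positive if its rank is at least $1$, and negative otherwise. A parity block is a maximal run of adjacent columns of the same sign. For example, $6+6+4+4+2+1+1$ has ranks $-1,1,0,0$ and three parity blocks:
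\[
\left(\begin{array}{c|c|cc} 5&4&1&0\\ 6&3&1&0\end{array}\right).
\]

Write $a^+_m(n;d)$ (resp. $a^-_m(n;d)$) for the number of partitions of $n$ that have $d$ columns and $m$ parity blocks and end in a positive (resp. negative) block. The following is the main theorem of \cite{sy}.

\begin{theorem}[Seo and Yee]\label{thm:main}
For $d\ge m\ge 1$,
\[
\sum_{n=1}^{\infty} a^+_{m}(n;d) q^n =
\frac{q^{d^2+d+\binom{m}{2}}}{(q;q)_{2d}}\, \frac{1-q^m}{1-q^d} \qbin{2d}{d+m}
\]
and
\[
\sum_{n=1}^{\infty} a^-_{m}(n;d) q^n =
\frac{q^{d^2+\binom{m}{2}}}{(q;q)_{2d}}\, \frac{1-q^m}{1-q^d} \qbin{2d}{d+m}.
\]
\end{theorem}

All series are formal power series in $q$. We write
\[
(q;q)_n=\prod_{j=1}^{n}(1-q^j),\qquad
\qbin{n}{k}=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
\]
and we set $1/(q;q)_n=0$ for $n<0$.

Seo and Yee attach a poset to each possible list of block lengths, apply Stanley's theorem on $(P,\omega)$-partitions, convert the linear extensions into Dyck paths with marked returns, and count these paths by induction. S. Elizalde \cite{eli1} later gave a bijective count of lattice paths by major index and crossings of a line, one case of which is equivalent to their path count. In \cite{eli2} he refined it by the number of descents, using bijections on two-rowed arrays. He points out that these results lead to generalizations of Theorem~\ref{thm:main}. The correspondence between successive ranks and lattice paths is developed by S. Corteel, Elizalde and C. Savage in \cite{ces}.

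Our proof does not pass through posets, paths or the major index, and it uses no $q$-binomial identity. The only enumerative fact it assumes is that $1/(q;q)_k$ generates partitions into at most $k$ parts. It also accounts for the factor $(1-q^m)/(1-q^d)$, which arises on comparing two expressions for the difference of the two series in the theorem.

Several ingredients are borrowed. Counting objects with \emph{at least} $r$ oscillations goes back to the sieve in \cite{sieves,bressoud}. Rows of unequal length are used by W. H. Burge \cite{burge}, by C. Krattenthaler and S. G. Mohanty \cite{km}, and in \cite{eli2}. Conjugation combined with a shift is an idea of Dyson \cite{dyson69}. Moreover, the formulas of Proposition~\ref{prop:key} for unequal rows are equivalent to formulas in \cite{eli1}; see Remark~\ref{rem:paths}. What we contribute is the short recursion that proves the proposition and the direct deduction of Theorem~\ref{thm:main} from it.

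The same argument recovers the other two theorems stated in the introduction of \cite{sy}. Put $a^{\pm}_m(n)=\sum_{d} a^{\pm}_m(n;d)$ and $a^{\pm}(n;d)=\sum_{m} a^{\pm}_m(n;d)$.

\begin{theorem}[Seo and Yee]\label{thm:m}
For $m\ge1$,
\begin{align*}
1+(-1)^{m-1}\sum_{n=1}^{\infty} a^+_m(n) q^n
&=\frac{1}{(q;q)_{\infty}} \sum_{l=0}^{m-1}(-1)^{l}q^{l(3l+1)/2}(1-q^{2l+1}),\\
1+(-1)^{m-1}\sum_{n=1}^{\infty} a^-_m(n) q^n
&=\frac{1}{(q;q)_{\infty}} \sum_{l=0}^{m-1}(-1)^{l}q^{l(3l-1)/2}(1-q^{4l+2}).
\end{align*}
\end{theorem}

\begin{theorem}[Seo and Yee]\label{thm:d}
For $d\ge1$,
\[
\sum_{n=1}^{\infty} a^+(n;d) q^n=q^d\sum_{n=1}^{\infty} a^-(n;d) q^n
=\frac{q^{d^2+d}}{(q;q)_d^2\,(1+q^d)}.
\]
\end{theorem}

Section~\ref{sec:arrays} counts two-rowed arrays by sign changes, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Theorems~\ref{thm:m} and \ref{thm:d} are proved in Section~\ref{sec:further}.

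\section{Two-rowed arrays}\label{sec:arrays}

For $a,b\ge0$, an \emph{$(a,b)$-array} $\mu=(x;y)$ consists of a top row $x_1\ge\cdots\ge x_a\ge0$ and a bottom row $y_1\ge\cdots\ge y_b\ge0$ of integers. Its weight $|\mu|$ is the sum of its entries. Its \emph{sign word} $w(\mu)$ has length $\min(a,b)$, and the $i$-th letter is $P$ if $x_i>y_i$ and $N$ if $x_i\le y_i$. A \emph{change} in a word is a pair of adjacent unequal letters.

\begin{lemma}\label{lem:flip}
For $a\ge1$, the \emph{flip}
\[
(x_1,\dots,x_a;\ y_1,\dots,y_b)\longmapsto (y_1,\dots,y_b;\ x_1-1,\dots,x_a-1)
\]
is a bijection from the $(a,b)$-arrays with $x_a\ge1$ onto all $(b,a)$-arrays. It lowers the weight by $a$ and interchanges $P$ and $N$ in the sign word.
\end{lemma}

\begin{proof}
The inverse adds $1$ to each bottom entry and interchanges the rows. The signs are reversed because $y_i>x_i-1$ if and only if $x_i\le y_i$.
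\end{proof}

\begin{example}
The array $(4,4,2,1;\ 5,2,2)$ has weight $20$ and sign word $NPN$. Its flip $(5,2,2;\ 3,3,1,0)$ has weight $16$ and sign word $PNP$.
\end{example}

Let $G^P_r(a,b)$ be the sum of $q^{|\mu|}$ over all $(a,b)$-arrays $\mu$ such that the word $w(\mu)P$, obtained by appending the letter $P$, has at least $r$ changes. Define $G^N_r(a,b)$ in the same way using $w(\mu)N$.

\begin{proposition}\label{prop:key}
For $a\ge b\ge0$ and $r\ge0$,
\[
G^P_r(a,b)=F\quad\text{and}\quad G^N_r(b,a)=q^rF,
\qquad\text{where}\quad
F=\frac{q^{\binom r2}}{(q;q)_{a+r}(q;q)_{b-r}}.
\]
\end{proposition}

\begin{proof}
If $r=0$, every array is counted and both series equal $1/\big((q;q)_a(q;q)_b\big)$. If $r>b$, no array is counted and $F=0$. So let $a\ge b\ge r\ge1$, and use induction on $a+b$, for all $r$ at once. Put $U=G^P_r(a,b)$ and $V=G^N_r(b,a)$.

By Lemma~\ref{lem:flip}, the arrays whose top row ends in a positive entry contribute $q^aV$ to $U$ and $q^bU$ to $V$. If the top row ends in $0$, delete this entry. This is a weight-preserving bijection onto the arrays with one top entry fewer. Let $w$ and $w'$ be the sign words before and after the deletion. A zero with an entry below it gives the letter $N$, so the induction hypothesis yields the following contributions.
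\begin{itemize}
\item To $U$, when $a>b$. Here $w=w'$, and we get
\[
G^P_r(a-1,b)=(1-q^{a+r})F.
\]
\item To $U$, when $a=b$. Here $wP=w'NP$ has one more change than $w'N$, and we again get
\[
G^N_{r-1}(a-1,a)=\frac{q^{r-1+\binom{r-1}{2}}}{(q;q)_{a+r-1}(q;q)_{a-r}}=(1-q^{a+r})F.
\]
\item To $V$. Here $wN=w'NN$ has as many changes as $w'N$, and we get
\[
G^N_r(b-1,a)=q^r(1-q^{b-r})F.
\]
\end{itemize}
Hence $U=q^aV+(1-q^{a+r})F$ and $V=q^bU+(q^r-q^b)F$, that is,
\[
U-F=q^a(V-q^rF)\qquad\text{and}\qquad V-q^rF=q^b(U-F).
\]
Thus $U-F=q^{a+b}(U-F)$, which forces $U=F$ and then $V=q^rF$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Remove the Durfee square from a partition $\lambda$ with $d$ columns, that is, set $x_i=\lambda_i-d$ and $y_i=\lambda'_i-d$ for $1\le i\le d$. This is a bijection onto the $(d,d)$-arrays. It lowers the weight by $d^2$, and the parity blocks of $\lambda$ become the runs (maximal strings of equal letters) of the sign word. Therefore
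\[
\sum_{n=1}^\infty a^{\pm}_m(n;d)q^n=q^{d^2}A^{\pm},
\]
where $A^+$ (resp. $A^-$) generates the $(d,d)$-arrays whose sign word has $m$ runs and ends in $P$ (resp. $N$).

If the sign word ends in $P$, then $x_d\ge1$. So the flip maps the arrays counted by $A^+$ bijectively onto those counted by $A^-$, and
\begin{equation}\label{eq:ratio}
A^+=q^dA^-.
\end{equation}

Now let $w$ be a word with $k\ge1$ runs. Repeating its last letter gives a word with $k-1$ changes, and appending the other letter gives one with $k$ changes. Hence an array cancels in $G^P_m(d,d)-G^N_m(d,d)$ unless its sign word has exactly $m$ runs. In that case it is counted only by the first term if the word ends in $N$, and only by the second if it ends in $P$. By Proposition~\ref{prop:key},
\begin{equation}\label{eq:diff}
A^--A^+=G^P_m(d,d)-G^N_m(d,d)=\frac{q^{\binom m2}(1-q^m)}{(q;q)_{d+m}(q;q)_{d-m}}.
\end{equation}
By \eqref{eq:ratio}, the left-hand side is $(1-q^d)A^-$. Therefore
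\[
A^-=\frac{q^{\binom m2}}{(q;q)_{2d}}\,\frac{1-q^m}{1-q^d}\qbin{2d}{d+m}
\qquad\text{and}\qquad A^+=q^dA^-,
\]
which proves both identities of Theorem~\ref{thm:main}. \qed

\begin{example}
Let $d=m=2$. The sign word is $PN$ exactly when $x_1>y_1\ge y_2\ge x_2$, and it is $NP$ exactly when $y_1\ge x_1\ge x_2>y_2$. So $A^-=q/(q;q)_4$ and $A^+=q^3/(q;q)_4$, in agreement with \eqref{eq:ratio} and \eqref{eq:diff}.
\end{example}

\section{Further results}\label{sec:further}

\subsection{Proof of Theorem~\ref{thm:m}}

Fix $r\ge0$ and classify all partitions by the largest $k=d-r\ge0$ for which the Ferrers graph contains a rectangle with $k$ rows and $k+2r$ columns. This gives the classical identity
\[
\sum_{d\ge r}\frac{q^{d^2-r^2}}{(q;q)_{d+r}(q;q)_{d-r}}=\frac1{(q;q)_\infty}.
\]
Proposition~\ref{prop:key} then yields
\[
\sum_{d\ge0}q^{d^2}G^P_r(d,d)=\frac{q^{r(3r-1)/2}}{(q;q)_\infty},
\qquad
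\sum_{d\ge0}q^{d^2}G^N_r(d,d)=\frac{q^{r(3r+1)/2}}{(q;q)_\infty}.
\]
These two formulas are the case of \cite[Theorem 3.1]{sy2} that is quoted in \cite{sy}.

Put $B^{\pm}_0=1$ and $B^{\pm}_l=\sum_n a^{\pm}_l(n)q^n$ for $l\ge1$. Let $l\ge0$ and $d\ge1$, and count changes as in Section~\ref{sec:proof}. In $G^N_l(d,d)-G^P_{l+1}(d,d)$, every array whose sign word ends in $N$ cancels, and one whose sign word ends in $P$ survives exactly when that word has $l$ or $l+1$ runs. For $d=0$ the difference is $1$ if $l=0$, and $0$ otherwise. The same holds with $P$ and $N$ interchanged. Multiplying by $q^{d^2}$ and summing over $d$, we obtain
\[
B^+_l+B^+_{l+1}=\frac{q^{l(3l+1)/2}(1-q^{2l+1})}{(q;q)_\infty},
\qquad
B^-_l+B^-_{l+1}=\frac{q^{l(3l-1)/2}(1-q^{4l+2})}{(q;q)_\infty}.
\]
The alternating sums over $0\le l\le m-1$ telescope to give the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:d}}

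Summing \eqref{eq:ratio} over $m$ shows that the series for $a^+(n;d)$ is $q^d$ times the series for $a^-(n;d)$. Together the two series count all partitions with $d$ columns, so their sum is $q^{d^2}/(q;q)_d^2$. The theorem follows. \qed

\begin{remark}\label{rem:paths}
We indicate how Proposition~\ref{prop:key} relates to the earlier lattice path results; nothing above depends on this. List the entries of an array in decreasing order, with bottom entries first in case of ties. Record an up-step for each bottom entry and a down-step for each top entry. The arrays that produce a given path $D$ of length $a+b$ have generating function $q^{\mathrm{maj}(D)}/(q;q)_{a+b}$, where $\mathrm{maj}(D)$ is the sum of the positions of the valleys. For $a>b$, the changes counted in the proposition are the crossings of the horizontal axis by $D$. After multiplication by $(q;q)_{a+b}$, the two formulas become the two cases of \cite[Theorem 2.1]{eli1} in which the path ends off the axis. Elizalde observes that one of these is equivalent to \cite[Lemma 2.1]{sy}.

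An induction on paths, as in \cite{sy}, has to keep track of the final steps in order to detect valleys. On arrays the weight is just the sum of the entries, and one only has to ask whether a single entry is zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{sieves}
G. E. Andrews, \emph{Sieves in the theory of partitions}, Amer. J. Math. \textbf{94} (1972), 1214--1230.

\bibitem{singular}
G. E. Andrews, \emph{Singular overpartitions}, Int. J. Number Theory \textbf{11} (2015), 1523--1533.

\bibitem{atkin}
A. O. L. Atkin, \emph{A note on ranks and conjugacy of partitions}, Quart. J. Math. Oxford Ser. (2) \textbf{17} (1966), 335--338.

\bibitem{bressoud}
D. M. Bressoud, \emph{Extension of the partition sieve}, J. Number Theory \textbf{12} (1980), 87--100.

\bibitem{burge}
W. H. Burge, \emph{Restricted partition pairs}, J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.

\bibitem{ces}
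S. Corteel, S. Elizalde and C. Savage, \emph{Partitions with constrained ranks and lattice paths}, arXiv:2211.08933.

\bibitem{dyson44}
F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

\bibitem{dyson69}
F. J. Dyson, \emph{A new symmetry of partitions}, J. Combin. Theory \textbf{7} (1969), 56--61.

\bibitem{eli1}
S. Elizalde, \emph{Counting lattice paths by crossings and major index I: the corner-flipping bijections}, arXiv:2106.09878.

\bibitem{eli2}
S. Elizalde, \emph{Counting lattice paths by crossings and major index II: tracking descents via two-rowed arrays}, arXiv:2112.05696.

\bibitem{km}
C. Krattenthaler and S. G. Mohanty, \emph{On lattice path counting by major index and descents}, European J. Combin. \textbf{14} (1993), 43--51.

\bibitem{sy}
S. Seo and A. J. Yee, \emph{Enumeration of partitions with prescribed successive rank parity blocks}, J. Combin. Theory Ser. A \textbf{158} (2018), 12--35; arXiv:1703.07507.

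\bibitem{sy2}
S. Seo and A. J. Yee, \emph{Overpartitions and singular overpartitions}, arXiv:1702.04860.

\end{thebibliography}

\end{document}
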